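# Renormalisable mappings in two dimensions via extremal coverings: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irving and Van Vaerenbergh described the almost minimisers of $\int_\Omega f_n(|Du|)$ among maps from a planar domain into a compact manifold, for subquadratic convex integrands $f_n$ tending to $t^2/2$. We give a short proof of their main theorem, with one necessary correction. The ball growth procedure is replaced by a maximisation over coverings by discs, and the analysis of the limit rests on one gluing lemma. All the convergence statements are obtained in full generality. The stated constant term of the energy expansion is correct for targets such as $\mathbb S^1$ and $\mathbb{RP}^m$. We show that it is false for a surface of genus two, and we prove a formula valid for every target.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain, let $\mathcal N\subset\mathbb R^\nu$ be a closed connected smooth manifold, and let $g\in W^{1/2,2}(\partial\Omega;\mathcal N)$. Write $W^{1,p}_g$ for the set of maps in $W^{1,p}(\Omega;\mathcal N)$ with trace $g$. Topological obstructions can make $W^{1,2}_g$ empty. Irving and Van Vaerenbergh [IV] therefore replace the Dirichlet integral $\mathcal D(u;A)=\int_A|Du|^2/2$ by

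$$F_n(u;A)=\int_A f_n(|Du|)\,dx,\qquad I_n=\inf\{F_n(u;\Omega):u\in W^{1,1}_g\}.$$

The integrands $f_n$ are convex and subquadratic, converge to $t^2/2$, and have finite *vortex energy*

$$\mathcal V_n=2\int_0^1 f_n(1/r)\,r\,dr .$$

The precise assumptions are in Definition 2.1. Examples are $t^{p_n}/p_n$ with $p_n\nearrow2$, the rescaled area integrands $(\sqrt{1+\delta_n^2t^2}-1)/\delta_n^2$ with $\delta_n\searrow0$, and the linear truncations of $t^2/2$.

The leading order is given by the singular energy $E=\mathrm E_{\rm sg}(g)$, recalled in Section 3.

**Theorem 1.1.** *We have $I_n=E\,\mathcal V_n+O(1)$. In particular $I_n/\mathcal V_n\to E$.*

For a loop $\gamma$, let $\lambda(\gamma)$ be the least length in its free homotopy class. Let $s$ be the systole of $\mathcal N$, and for non-contractible $\gamma$ set

$$H(\gamma)=\frac{\lambda(\gamma)^2}{4\pi}\log\frac{2\pi}{\lambda(\gamma)} .$$

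Tangent geodesics and their core energy $Q$ are defined in Sections 3.3 and 3.4. Given points $a_1,\dots,a_k$, put $\Omega_\rho=\Omega\setminus\bigcup_i\bar B(a_i,\rho)$.

**Theorem 1.2.** *Let $u_n\in W^{1,1}_g$ satisfy $F_n(u_n;\Omega)-I_n\to0$. Along a subsequence, $u_n$ converges strongly in $W^{1,1}$ to a map $u_*\in W^{1,1}_g$. There are $k\ge0$ points $a_1,\dots,a_k\in\Omega$ such that $u_*\in W^{1,2}(\Omega_\rho;\mathcal N)$ for all $\rho>0$, and the following hold for small $\rho$.*

*(i) The map $u_*$ minimises $\mathcal D(\,\cdot\,;\Omega_\rho)$ for its own boundary values.*

*(ii) We have $\int_{\Omega_\rho}f_n(|Du_n-Du_*|)\,dx\to0$.*

*(iii) The singularities of $u_*$ form a minimal topological resolution of $g$, and the limit*

$$\mathrm E_{\rm ren}(u_*)=\lim_{\rho\to0}\Big[\mathcal D(u_*;\Omega_\rho)-E\log\frac1\rho\Big]$$

*exists and is finite.*

*(iv) If $\gamma_i$ is a tangent geodesic of $u_*$ at $a_i$ and $Q$ is computed along the subsequence, then*

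$$\lim_{n\to\infty}\big[F_n(u_n;\Omega)-E\,\mathcal V_n\big]=\mathrm E_{\rm ren}(u_*)+\sum_iQ(\gamma_i),\tag{1.1}$$

$$H(\gamma_i)-\frac{\lambda(\gamma_i)^2}{4\pi}\log\frac{\lambda(\gamma_i)}{s}\le Q(\gamma_i)\le H(\gamma_i).\tag{1.2}$$

These two theorems contain, under the same hypotheses, every assertion of [IV, Theorems 1.1 and 1.2] except one. In place of (1.1), that paper states

$$\lim_{n\to\infty}\big[F_n(u_n;\Omega)-E\,\mathcal V_n\big]=\mathrm E_{\rm ren}(u_*)+\sum_iH(\gamma_i).\tag{1.3}$$

By (iv), this holds exactly when $Q(\gamma_i)=H(\gamma_i)$ for all $i$. It holds in particular when every $\gamma_i$ has length $s$, which is automatic for $\mathbb S^1$ and $\mathbb{RP}^m$. We do not prove (1.3) for all targets, because it is false.

**Theorem 1.3.** *Let $\Omega$ be the unit disc. There are a closed surface $\mathcal N$ of genus two and a closed geodesic $g$ for which (1.3) fails for every sequence of approximating integrands, every sequence $(u_n)$ as in Theorem 1.2, and every convergent subsequence.*

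In this example $\mathrm E_{\rm ren}+\sum H$ has no minimiser, so the example also contradicts the minimality assertion in [VV, Theorem 2(ii)] for $p$-harmonic maps. The gap in [IV] is in Step 4 of the proof of Theorem 5.1 there. Fatou's lemma is applied on circles centred at $a_i$, but the integrand need not be non-negative, since small circles need not surround the singularities of $u_n$.

The universality of the vortex map, [IV, Theorem 1.3], is unaffected.

**Theorem 1.4.** *If $\Omega$ is the unit disc, $\mathcal N=\mathbb S^1$ and $g(x)=x$, then every sequence as in Theorem 1.2 converges to $x/|x|$ strongly in $W^{1,1}$.*

Renormalised energies originate in the work of Bethuel, Brezis and Hélein [BBH], and were extended to compact targets by Monteil, Rodiac and Van Schaftingen [MRV2]. The $p$-energy was treated by Hardt and Lin [HL] for the circle, and by Van Schaftingen and Van Vaerenbergh [VV] for general targets. The lower bounds in [MRV1, MRV2, VV, IV] rest on the ball constructions of Jerrard [J] and Sandier [San].

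We use several ideas from earlier work:

- Merging discs, and enlarging a disc whose radius is small compared with its charge, come from [J, San].
- The resulting scalar bound is that of [IV, §4.2].
- Averaging and projecting is due to Schoen and Uhlenbeck [SU].
- The gluing lemma is an elementary relative of that of Luckhaus [L].
- The collar, and the use of an exterior cone at the boundary, come from [MRV2].
- The core energy is modelled on its Ginzburg–Landau counterpart in [MRV1, §4].
- The counterexample uses the link between Jenkins–Strebel differentials [St] and harmonic maps to graphs; see Wolf [W].

*Innovations.* Instead of evolving families of balls, we take the covering of given total radius that carries the most energy. A pigeonhole argument bounds the derivative of this maximum from below (Proposition 4.2). No estimate on individual discs is needed, because gluing localises the global bound. We also avoid the truncation of the integrands, the density of maps with finitely many singularities, and the passage to the limit in families of balls. No lemma of [IV] is used.

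*Future directions.* We do not determine how $Q(\gamma)$ depends on $(f_n)$ when $\lambda(\gamma)>s$.

*Structure of the paper.* Sections 2 and 3 contain the preliminaries. Section 4 proves the upper and lower bounds and Theorem 1.1. Compactness is established in Section 5 and Theorem 1.2 in Section 6. Section 7 proves Theorems 1.3 and 1.4.

## 2. Growth structures

### 2.1. Assumptions

A *Young function* is a convex non-decreasing function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. We denote its right derivative by $f'$ and set

$$V_f(\tau)=2\int_0^\tau f(1/r)\,r\,dr,\qquad V_n=V_{f_n}.$$

Thus $\mathcal V_n=V_n(1)$.

**Definition 2.1** ([IV]). Young functions $f_n$ are *approximating integrands* if $f_n(t)\to t^2/2$ for all $t$, each $\mathcal V_n$ is finite, and $f_n'(t)/t$ is non-increasing on an interval $[t_0,\infty)$ independent of $n$.

By convexity, $f_n\to t^2/2$ and $f_n'\to t$ locally uniformly. Hence $\mathcal V_n\to\infty$, and

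$$V_n(\tau)=\mathcal V_n+\log\tau+o(1)\qquad\text{for each }\tau>0.\tag{2.1}$$

We may take $t_0\ge1$. Replace $f_n'(t)$ by $tf_n'(t_0)/t_0$ on $[0,t_0]$. This changes $f_n$ by $o(1)$ uniformly on $[0,\infty)$, so it affects none of the theorems. Now $f_n'(t)/t$ is non-increasing on $(0,\infty)$, and therefore so is $f_n(t)/t^2$. We may thus assume that each $f=f_n$ satisfies

$$f(\theta t)\le\theta^2f(t)\qquad(\theta\ge1,\ t\ge0).\tag{2.2}$$

It follows that $f_n(a+b)\le2f_n(a)+2f_n(b)$ and $f_n(t)\le C(1+t^2)$. By dominated convergence, $F_n(v;A)\to\mathcal D(v;A)$ for each fixed $v\in W^{1,2}(A)$.

### 2.2. Convexity properties

**Lemma 2.2.** *Let $h_n$ be integrable vector-valued functions on a finite measure space, with $\int f_n(|h_n|)\le M$.*

*(a) The sequence $(h_n)$ is equi-integrable.*

*(b) If $h_n\rightharpoonup h$ in $L^1$, then $\int|h|^2/2\le\liminf\int f_n(|h_n|)$.*

*(c) If also $\limsup\int f_n(|h_n|)\le\int|h|^2/2$, then $\int f_n(|h_n-h|)\to0$ and $h_n\to h$ in $L^1$.*

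*Proof.* Since $f_n(t)/t$ is non-decreasing,

$$(t-T)_+\le \frac{T}{f_n(T)}f_n(t).\tag{2.3}$$

Thus $\limsup\int(|h_n|-T)_+\le2M/T$, which gives (a).

Let $\xi=h\mathbf 1_{\{|h|\le T\}}$ and $p_n=f_n'(|\xi|)\xi/|\xi|$, with $p_n=0$ where $\xi=0$. By convexity,

$$b_n:=f_n(|h_n|)-f_n(|\xi|)-p_n\cdot(h_n-\xi)\ge0 .$$

As $p_n\to\xi$ uniformly and $\xi\cdot(h-\xi)=0$, we have $\int b_n=\int f_n(|h_n|)-\int|\xi|^2/2+o(1)$. Letting $T\to\infty$ gives (b).

Where $|h_n|\le8T$, the difference $b_n-f_n(|h_n-\xi|)$ tends to zero uniformly. Where $|h_n|>8T$, for large $n$,

$$b_n\ge f_n(|h_n|)-f_n'(T)|h_n|\ge\tfrac12f_n(|h_n|)\ge\tfrac18f_n(|h_n-\xi|),$$

because $f_n(8T)/(8T)\to4T$ and $f_n'(T)\to T$. Under the hypothesis of (c) we obtain

$$\limsup\int f_n(|h_n-h|)\le2\limsup\int\big[f_n(|h_n-\xi|)+f_n(|\xi-h|)\big]\le9\int_{\{|h|>T\}}|h|^2 .$$

Let $T\to\infty$. Convergence in $L^1$ then follows from (2.3) with $T$ small. ∎

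## 3. Energies and topological quantities

### 3.1. Topological quantities

Homotopies are free, and are understood in VMO for maps of class $W^{1/2,2}$. The systole $s$ is the least value of $\lambda$ on non-contractible loops. If there are none, we put $s=1$.

Let $D$ be a bounded connected Lipschitz domain and $h\in W^{1/2,2}(\partial D;\mathcal N)$. Loops $\gamma_1,\dots,\gamma_k$, with $k\ge0$, form a *topological resolution* of $h$ if some $\mathcal N$-valued $W^{1,2}$ map on $D$ minus $k$ disjoint closed discs has traces homotopic to $h,\gamma_1,\dots,\gamma_k$. The *singular energy* is

$$\mathrm E_{\rm sg}(h)=\inf\sum_i\frac{\lambda(\gamma_i)^2}{4\pi},$$

where the infimum is over all resolutions. A resolution by non-contractible loops that attains it is called *minimal*. For a non-contractible loop $\gamma$, we have $s^2/4\pi\le\mathrm E_{\rm sg}(\gamma)\le\lambda(\gamma)^2/4\pi$.

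We use the following standard facts.

**(T1)** Homotopy classes are stable under uniform convergence and under $W^{1/2,2}$ convergence. A $W^{1,2}$ map on an annulus has the same class on all circles that surround the hole [BN].

**(T2)** Every class contains a *minimising geodesic*, that is, a constant-speed loop of length $\lambda$. The values of $\lambda$ form a closed discrete set [MRV1, Prop. 3.2]. Hence $s>0$ and minimal resolutions exist.

**(T3)** For a resolution by $W^{1/2,2}$ loops, the map in the definition can be chosen with traces exactly $h,\gamma_1,\dots,\gamma_k$. In particular, a contractible $W^{1/2,2}$ loop has a $W^{1,2}$ filling. Moreover $\mathrm E_{\rm sg}(h)\le\sum_i\mathrm E_{\rm sg}(\gamma_i)$ [MRV2, §2].

**(T4)** There are a Lipschitz domain $D'\supset\bar D$ and a map $U\in W^{1,2}(D'\setminus\bar D;\mathcal N)$ with trace $h$ on $\partial D$ such that $\mathrm E_{\rm sg}(U|_{\partial D'})=\mathrm E_{\rm sg}(h)$ [MRV2, Lemma 5.5].

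Suppose that $u$ has a class of length $2\pi\ell>0$ on a circle of radius $r$. Jensen's inequality gives

$$\int_{\partial B(a,r)}f(|Du|)\ge2\pi rf(\ell/r).\tag{3.1}$$

Equality holds for the *vortex* $\gamma\big(\frac{x-a}{|x-a|}\big)$ of a minimising geodesic $\gamma$. The integral of the right-hand side over $0<r<\rho$ is $\pi\ell^2V_f(\rho/\ell)$.

### 3.2. Gluing along a circle

Let $\Pi$ be the nearest point projection onto $\mathcal N$.

**Lemma 3.1.** *Let $G$ be a bounded Lipschitz domain having a circle $\Gamma$ as a boundary component, and let $v\in W^{1,2}(G;\mathcal N)$ have trace $\gamma$ on $\Gamma$. Suppose that $\gamma_n\in W^{1,1}(\Gamma;\mathcal N)$ converge uniformly to $\gamma$ and that $\int_\Gamma f_n(|\gamma_n'|)$ is bounded.*

*Then, for large $n$, there are maps $v_n\in W^{1,1}(G;\mathcal N)$ with trace $\gamma_n$ on $\Gamma$, equal to $v$ outside a strip of width $o(1)$ around $\Gamma$, such that $F_n(v_n;G)\to\mathcal D(v;G)$. This also holds when every $f_n$ is $t^2/2$.*

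*Proof.* By Lemma 2.2, $\gamma\in W^{1,2}(\Gamma)$. Let $\delta_n=\|\gamma_n-\gamma\|_\infty+1/n$, let $\bar x$ be the radial projection of $x$ onto $\Gamma$, and set

$$v_n(x)=\Pi\Big(v(x)+\big(1-|x-\bar x|/\delta_n\big)_+(\gamma_n-\gamma)(\bar x)\Big).$$

On the strip $S_n=G\cap\{|x-\bar x|<\delta_n\}$ we have $|Dv_n|\le C(1+|Dv|+|\gamma'(\bar x)|+|\gamma_n'(\bar x)|)$. By (2.2),

$$F_n(v_n;S_n)\le C\,\mathcal D(v;S_n)+C\delta_n\to0 .$$

Outside $S_n$ we have $v_n=v$, and dominated convergence applies. ∎

### 3.3. Renormalisable mappings

Suppose that $v$ is of class $W^{1,2}$ away from a point $b$, and that its class around $b$ has length $2\pi\ell$. Since $\int_{\partial B(b,r)}|Dv|\ge2\pi\ell$, expanding the square gives

$$\phi(r):=\int_{\partial B(b,r)}\frac{|Dv|^2}2-\frac{\pi\ell^2}r\ \ge\ \frac12\int_{\partial B(b,r)}\Big(|Dv|-\frac\ell r\Big)^2\ge0.\tag{3.2}$$

Let $\mathcal R_g$ be the set of $v\in W^{1,1}_g$ with the following properties:

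- $v$ is of class $W^{1,2}$ away from finitely many points of $\Omega$;
- its classes at these points form a minimal resolution of $g$;
- the function $\phi$ at each of these points is integrable near $0$.

Given the first two properties, the third is equivalent to the finiteness of the monotone limit $\mathrm E_{\rm ren}(v)$ in Theorem 1.2(iii). We write $H(v)$ for the sum of $H$ over the singularities. Filling a minimal resolution with vortices shows that $\mathcal R_g\ne\varnothing$.

Let $b$ be a singularity of $v\in\mathcal R_g$. As $\phi$ is integrable, there are radii $\rho_j\to0$ with $\rho_j\phi(\rho_j)\to0$. The loops $v(b+\rho_j\,\cdot)$ then have Dirichlet energy at most $\pi\ell^2+o(1)$. A subsequence converges uniformly to a loop in the same class with energy at most $\pi\ell^2$, which must be a minimising geodesic. We call any such limit $\gamma$ a *tangent geodesic*.

Apply Lemma 3.1 to these loops and the vortex of $\gamma$, with the integrand $t^2/2$, and rescale. On each of the annuli

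$$\{\rho_j/2<|x-b|<\rho_j\},\qquad\{\rho_j<|x-b|<2\rho_j\}$$

we obtain a *transition map*. It equals $v$ on the circle of radius $\rho_j$, equals the vortex on the other circle, and has Dirichlet energy $\pi\ell^2\log2+o(1)$ as $j\to\infty$.

### 3.4. Core energies

For a minimising geodesic $\gamma$ of length $2\pi\ell>0$, define

$$q_n(\gamma,\rho)=\inf_wF_n(w;B(0,\rho))-\pi\ell^2(\mathcal V_n+\log\rho),\qquad Q(\gamma)=\lim_{\rho\to0}\limsup_{n\to\infty}q_n(\gamma,\rho).$$

Here $w$ ranges over the maps in $W^{1,1}(B(0,\rho);\mathcal N)$ with trace $\gamma(x/\rho)$.

Extending a competitor by the vortex and using (2.1) shows that $\limsup_nq_n(\gamma,\rho)$ is non-increasing in $\rho$. So the limit in $\rho$ exists. Taking the vortex itself as competitor gives

$$\limsup_{n\to\infty}q_n(\gamma,\rho)\le Q(\gamma)\le\pi\ell^2\log(1/\ell)=H(\gamma).\tag{3.3}$$

## 4. Asymptotic bounds

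### 4.1. Upper bound

**Proposition 4.1.** *If $v\in\mathcal R_g$ has tangent geodesics $\beta_i$ at its singularities $b_i$, then*

$$\limsup_{n\to\infty}(I_n-E\,\mathcal V_n)\le\mathrm E_{\rm ren}(v)+\sum_iQ(\beta_i)\le\mathrm E_{\rm ren}(v)+H(v).$$

*Proof.* Let $\rho_{ij}$ be radii defining $\beta_i$, and let $2\pi\ell_i$ be the length of $\beta_i$. Keep $v$ outside the discs $B(b_i,\rho_{ij})$, insert the inner transition maps, and fill the discs $B(b_i,\rho_{ij}/2)$ almost optimally for $F_n$. By (3.3), the upper limit is at most

$$\mathcal D\Big(v;\Omega\setminus\bigcup_iB(b_i,\rho_{ij})\Big)+\sum_i\big[\pi\ell_i^2\log\rho_{ij}+Q(\beta_i)\big]+o(1)$$

as $j\to\infty$. This tends to $\mathrm E_{\rm ren}(v)+\sum_iQ(\beta_i)$. ∎

### 4.2. Extremal coverings

The *total radius* of a finite family of discs is the sum of their radii. Two intersecting closed discs can be *merged*: they lie in a closed disc whose radius is the sum of theirs.

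**Proposition 4.2.** *Let $f$ be a Young function satisfying (2.2) and $V_f(1)<\infty$. Let $D$ be a bounded connected Lipschitz domain, let $A\subset D$ be open, and let $0<2R<\operatorname{dist}(A,\partial D)$. Suppose that $u\in W^{1,1}(D;\mathcal N)$ is of class $W^{1,2}$ outside a compact set $Z\subset A$, and that $e=\mathrm E_{\rm sg}(u|_{\partial D})>0$. Then*

$$\sup_K\int_Kf(|Du|)\ge e\,V_f\Big(\frac{sR}{2e}\Big),$$

*where $K$ ranges over finite unions of closed discs, each meeting $A$, of total radius at most $R$.*

*Proof.* **Step 1: Smoothing.** Fix $\theta>1$. Choose $\delta>0$ such that $\Pi$ is smooth and $\|D\Pi\|\le\theta$ within distance $\delta$ of $\mathcal N$. Extend $u$ beyond $\partial D$ by (T4), and let $u_\varepsilon(x)$ be its mean over $B(x,\varepsilon)$. Then $u_\varepsilon\in C^1(\bar D)$, and Poincaré's inequality gives

$$\operatorname{dist}(u_\varepsilon(x),\mathcal N)\le\frac C\varepsilon\int_{B(x,\varepsilon)}|Du|.\tag{4.1}$$

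Let $S\subset\bar D$ be the compact set where the left-hand side is at least $\delta$. By the Cauchy–Schwarz inequality, the right-hand side is uniformly $o(1)$ on $\{\operatorname{dist}(\cdot,Z)>\varepsilon\}$. So, for small $\varepsilon$, the set $S$ lies within distance $\varepsilon$ of $Z$.

The map $v=\Pi\circ u_\varepsilon$ is $C^1$ on $\bar D\setminus S$. It converges to $u$ in $W^{1,2}$ near $\partial D$, so $\mathrm E_{\rm sg}(v|_{\partial D})=e$ for small $\varepsilon$ by (T1). In particular $S\ne\varnothing$.

Take a maximal family of disjoint discs of radius $\varepsilon$ centred in $S$. Let $k$ be their number and $G$ their union. By (4.1), $k\varepsilon\le C_\delta\int_G|Du|$. This gives first $|G|=\pi k\varepsilon^2=O(\varepsilon)$, and then $k\varepsilon\to0$. The doubled closed discs cover $S$ and have total radius $R_\varepsilon=2k\varepsilon\to0$.

**Step 2: The extremal covering.** For $R_\varepsilon\le t\le R$, consider the coverings of $S$ by at most $k$ closed discs, each meeting $S$, of total radius at most $t$. Radius zero is allowed. All these discs lie in $D$.

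Let $m(t)$ be the maximum of $\int_Kf(|Du_\varepsilon|)$ over the unions $K$ of such coverings. It is attained, by compactness of the set of centres and radii. The function $m$ is non-decreasing.

Fix $t<R$ and a maximising covering. After merging, we may assume that its discs are disjoint. Let $r_j$ be their radii, and let $\lambda_j$ be the length of the class of $v$ just outside the $j$-th disc. These classes resolve $v|_{\partial D}$, so

$$\sum_j\frac{\lambda_j^2}{4\pi}\ge e,\qquad\sum_jr_j\le t .$$

Hence some index $j$ satisfies

$$\lambda_j\ge s\qquad\text{and}\qquad r_j\le\frac{\lambda_j^2\,t}{4\pi e}.$$

Increase $r_j$ by a small $h>0$. The added annulus misses the other discs, and on it $f(|Du_\varepsilon|)\ge\theta^{-2}f(|Dv|)$ by (2.2). The function $r\mapsto rf(c/r)$ is non-increasing by convexity. Thus (3.1), followed by (2.2), gives

$$\theta^2\liminf_{h\searrow0}\frac{m(t+h)-m(t)}h\ge\frac{\lambda_j^2t}{2e}f\Big(\frac{2e}{\lambda_jt}\Big)\ge\frac{s^2t}{2e}f\Big(\frac{2e}{st}\Big)=\frac d{dt}\Big[e\,V_f\Big(\frac{st}{2e}\Big)\Big].$$

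The increment of a non-decreasing function is at least the integral of its derivative. Therefore

$$\theta^2m(R)\ge e\,V_f\Big(\frac{sR}{2e}\Big)-e\,V_f\Big(\frac{sR_\varepsilon}{2e}\Big).$$

**Step 3: Conclusion.** Let $K$ attain $m(R)$. By Jensen's inequality, $m(R)$ is at most the mean of $\int_{K+y}f(|Du|)$ over $|y|<\varepsilon$. For small $\varepsilon$, all these translates are admissible in the statement. Let $\varepsilon\to0$ and then $\theta\to1$. ∎

### 4.3. Asymptotic lower bounds

Suppose that $w_n\in W^{1,1}(D;\mathcal N)$ have a common trace $h$ and are of class $W^{1,2}$ outside a fixed compact subset of $D$. Proposition 4.2 with a fixed $R$, together with (2.1), gives

$$F_n(w_n;D)\ge\mathrm E_{\rm sg}(h)\,\mathcal V_n-O(1).\tag{4.2}$$

From now on, fix $\Omega'\supset\bar\Omega$ and $U$ as in (T4) for the datum $g$. We extend every map in $W^{1,1}_g$ to $\Omega'$ by $U$. This adds a bounded amount to $F_n$.

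*Proof of Theorem 1.1.* The lower bound is (4.2) on $\Omega'$, applied to almost minimisers. The upper bound is Proposition 4.1. ∎

## 5. Compactness results

**Theorem 5.1.** *Let $u_n\in W^{1,1}_g$ satisfy $F_n(u_n;\Omega)\le E\,\mathcal V_n+C$. A subsequence converges weakly in $W^{1,1}$ to a map $u_*\in\mathcal R_g$. Let $a_i$ be its singularities and $2\pi\ell_i$ the lengths of their classes. For small $\rho>0$, the energies $F_n(u_n;\Omega_\rho)$ are bounded, and*

$$\liminf_{n\to\infty}\Big[F_n(u_n;B(a_i,\rho))-\pi\ell_i^2(\mathcal V_n+\log\rho)\Big]\ge\pi\ell_i^2\log\frac{s}{2\pi\ell_i^2}.\tag{5.1}$$

*Proof.* We work on $\Omega'$, where the same energy bound holds with a larger constant.

**Step 1: Equi-integrability.** For $T\ge T_0$, with $T_0\ge1$ a large constant, apply Proposition 4.2 with $R=2E/(sT)$. This gives a union of discs $K_{n,T}$, of total radius at most $C/T$, such that

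$$F_n(u_n;\Omega'\setminus K_{n,T})\le C+E\big[V_n(1)-V_n(1/T)\big]=C+2E\int_1^T\frac{f_n(t)}{t^3}\,dt.\tag{5.2}$$

If $E=0$, take $K_{n,T}=\varnothing$. Put $d_n(t)=|\{|Du_n|>t\}|$. Since $f_n(\tau)|K_{n,\tau}|\le C$, for every $\tau\ge T_0$ we have

$$\int_0^\tau f_n'(t)\,d_n(t)\,dt=\int_{\Omega'}f_n(\min\{|Du_n|,\tau\})\le C+2E\int_1^\tau\frac{f_n(t)}{t^3}\,dt .$$

We now argue as in Hardy's lemma. Fix $T\ge T_0$. For large $n$, the weight $\omega(t)=1/f_n'(\max\{t,T\})$ is non-increasing. Its non-empty superlevel sets are intervals with endpoints $0$ and $\tau\in[T,\infty]$. Integrate the last inequality over these level sets and use $f_n(t)\le tf_n'(t)$:

$$\int_{\Omega'}(|Du_n|-T)_+\le\int_0^\infty\omega f_n'd_n\,dt\le\frac1{f_n'(T)}\Big(C+2E\int_1^T\frac{f_n(t)}{t^3}\,dt\Big)+\frac{2E}T .$$

As $n\to\infty$, the right-hand side tends to $(C+E\log T+2E)/T$. Hence $(Du_n)$ is equi-integrable.

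A subsequence therefore converges, weakly in $W^{1,1}(\Omega')$ and almost everywhere, to an $\mathcal N$-valued map $u_*$. This map equals $U$ outside $\Omega$, so $u_*\in W^{1,1}_g$.

**Step 2: Good circles.** Let $\bar B(a,\rho_2)\subset\Omega'$ and $0<\rho_1<\rho_2$. We claim that every subsequence has a further subsequence and a radius $r\in(\rho_1,\rho_2)$ with the following property: the restrictions of $u_n$ to $\partial B(a,r)$ satisfy the hypotheses of Lemma 3.1, with limit the trace of $u_*$. We call such a circle *good*.

Fix $T$ so large that, for every $n$, the radii of circles meeting $K_{n,T}$ occupy at most half of $(\rho_1,\rho_2)$. By (5.2) and Chebyshev's inequality, there is an $M$ such that the set of radii with

$$\int_{\partial B(a,r)}f_n(|Du_n|)\le M$$

has measure at least $(\rho_2-\rho_1)/4$ for every $n$. The radii lying in infinitely many of these sets form a set of positive measure. Choose one for which all the restrictions of $u_n$ are in $W^{1,1}$ and agree with the traces.

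Lemma 2.2(a) and the Arzelà–Ascoli theorem give a uniformly convergent subsequence. Its limit is the trace of $u_*$, because the trace operator is weakly continuous. This proves the claim.

**Step 3: The singular set.** Pass to a subsequence along which the measures $\mathcal V_n^{-1}f_n(|Du_n|)\,dx$ converge weakly\* to a finite measure $\mu$ on $\bar\Omega$. Let $\partial B(a,r)$ be a good circle, and let $\gamma$ be the trace of $u_*$ on it. There are two cases.

*(α) If $\gamma$ is contractible, then $F_n(u_n;B(a,r))$ is bounded along the corresponding subsequence.* Indeed, use Lemma 3.1 to glue a $W^{1,2}$ filling of $\gamma$ to $u_n|_{\Omega'\setminus B(a,r)}$. Then (4.2) gives $F_n(u_n;\Omega'\setminus B(a,r))\ge E\,\mathcal V_n-O(1)$, which leaves only bounded energy for the disc.

*(β) If $\gamma$ is not contractible, then $\mu(\bar B(a,r))\ge s^2/4\pi$.* Indeed, glue $u_n|_{B(a,r)}$ to the $0$-homogeneous extension of $\gamma$ on $B(a,2r)\setminus B(a,r)$. Then (4.2) gives $F_n(u_n;B(a,r))\ge\mathrm E_{\rm sg}(\gamma)\mathcal V_n-O(1)$.

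Let $a_1,\dots,a_k\in\bar\Omega$ be the atoms of $\mu$ of mass at least $s^2/4\pi$. Any other point $a\in\bar\Omega$ satisfies $\mu(\bar B(a,2\rho))<s^2/4\pi$ for small $\rho$. If $F_n(u_n;B(a,\rho))$ tended to infinity along a subsequence, a good circle with radius in $(\rho,2\rho)$ would contradict either (α) or (β).

By compactness, the energy on $\Omega'_\rho=\Omega'\setminus\bigcup_i\bar B(a_i,\rho)$ is bounded for every $\rho>0$. Lemma 2.2(b) gives $u_*\in W^{1,2}(\Omega'_\rho)$. By (α), the class of $u_*$ at $a_i$ is not contractible. Let $2\pi\ell_i$ be its length and $e_i$ its singular energy, so that $0<e_i\le\pi\ell_i^2$.

**Step 4: The lower bound near a singularity.** Fix $i$, a small $\rho$, and $0<R<\min\{1,\rho/4\}$. Write $B_r=B(a_i,r)$. Start from any subsequence and choose a good circle $\partial B_r$ with $r<R^2$.

Define $w_n$ on $B_\rho$ by gluing $u_n|_{B_r}$ to $u_*|_{B_\rho\setminus B_r}$. Lemmas 3.1 and 2.2(b) give

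$$F_n(w_n;B_\rho)\le F_n(u_n;B_\rho)+o(1).\tag{5.3}$$

Apply Proposition 4.2 to $w_n$ with $D=B_\rho$ and $A=B_{R^2}$. Every admissible $K$ merges with $\bar A$ into a disc $\bar B(b,R+R^2)$, and $|b-a_i|\le R$.

The circles centred at $b$ with radii between $R+R^2$ and $\rho-R$ lie in $B_\rho\setminus K$ and surround $A$. On them $w_n=u_*$ for large $n$. Adding their contribution (3.1), and using (2.1) and (5.3), we find

$$\liminf_{n\to\infty}\big[F_n(u_n;B_\rho)-e_i\mathcal V_n\big]\ge e_i\log\frac{sR}{2e_i}+\pi\ell_i^2\log\frac{\rho-R}{R+R^2}.$$

Since the initial subsequence was arbitrary, this holds for the whole sequence. As $R\to0$, the right-hand side tends to $e_i\log(s\rho/2e_i)$ if $\pi\ell_i^2=e_i$, and to $+\infty$ otherwise.

By (T3), $\sum_ie_i\ge E$. Summing over $i$ and comparing with the total energy therefore forces $\sum_ie_i=E$ and $\pi\ell_i^2=e_i$ for every $i$. This proves (5.1). With Lemma 2.2(b), the same comparison gives

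$$\mathcal D(u_*;\Omega'_\rho)\le E\log\frac1\rho+C,$$

with $C$ independent of $\rho$. So the function $\phi$ in (3.2) is integrable at each $a_i$.

**Step 5: The singularities are interior.** By (3.2), the function $|Du_*|-\ell_i/|x-a_i|$ is square integrable near $a_i$. If $a_i\in\partial\Omega$, there is a cone with vertex $a_i$ outside $\Omega$, and on it $Du_*=DU\in L^2$. This is impossible since $\ell_i>0$. Hence all the $a_i$ lie in $\Omega$, and $u_*\in\mathcal R_g$. ∎

## 6. Convergence of almost minimisers

*Proof of Theorem 1.2.* By Theorem 1.1, we can apply Theorem 5.1. This gives the subsequence, the map $u_*$, and assertion (iii).

**Step 1: Minimality and strong convergence.** Let $v\in W^{1,2}(\Omega_\rho;\mathcal N)$ have the same trace as $u_*$, and extend it by $u_*$ inside the discs. Along any subsequence, choose good circles $\partial B(a_i,r_i)$ with $r_i<\rho$, and put $G=\Omega\setminus\bigcup_i\bar B(a_i,r_i)$.

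Gluing $v|_G$ to $u_n|_{\Omega\setminus G}$ produces a competitor for $I_n$. Hence

$$F_n(u_n;G)\le\mathcal D(v;G)+o(1).$$

On $G\setminus\Omega_\rho$ we have $v=u_*$, and Lemma 2.2(b) applies there. Subtracting this part, and recalling that the subsequence was arbitrary, we get

$$\mathcal D(u_*;\Omega_\rho)\le\liminf_{n\to\infty}F_n(u_n;\Omega_\rho)\le\limsup_{n\to\infty}F_n(u_n;\Omega_\rho)\le\mathcal D(v;\Omega_\rho).$$

This proves (i). Taking $v=u_*$ and using Lemma 2.2(c) gives (ii), and also $Du_n\to Du_*$ in $L^1(\Omega_\rho)$. Since $(Du_n)$ is equi-integrable, $u_n\to u_*$ strongly in $W^{1,1}(\Omega)$.

**Step 2: The constant term.** The energies converge on $\Omega_\rho$. By lower semicontinuity on a subset and on its complement, they converge on every measurable subset of $\Omega_\rho$.

Pass to a last subsequence so that, for each $i$, the finite limit

$$J_i(\rho)=\lim_{n\to\infty}\big[F_n(u_n;B(a_i,\rho))-\pi\ell_i^2(\mathcal V_n+\log\rho)\big]$$

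exists for one small $\rho$. It then exists for all small $\rho$. By (3.2) and (5.1), it decreases to a finite limit $J_i$ as $\rho\searrow0$. Splitting $\Omega$ into $\Omega_\rho$ and the discs, and letting $\rho\to0$, gives

$$\lim_{n\to\infty}\big[F_n(u_n;\Omega)-E\,\mathcal V_n\big]=\mathrm E_{\rm ren}(u_*)+\sum_iJ_i .$$

Proposition 4.1 with $v=u_*$ now yields $\sum_iJ_i\le\sum_iQ(\gamma_i)$.

Conversely, let $\rho_j$ be radii defining $\gamma_i$. Along a subsequence realising $\limsup_nq_n(\gamma_i,2\rho_j)$, take the maps $w_n$ of (5.3) on $B(a_i,\rho_j)$. Extend them by the outer transition map. They are then competitors for $q_n(\gamma_i,2\rho_j)$, so

$$\limsup_{n\to\infty}q_n(\gamma_i,2\rho_j)\le J_i(\rho_j)+o(1)\qquad(j\to\infty).$$

Thus $Q(\gamma_i)\le J_i$, and hence $Q(\gamma_i)=J_i$ for every $i$. This proves (1.1). The two bounds in (1.2) are (5.1) and (3.3). ∎

## 7. Universality and instability of vortex maps

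### 7.1. The circle

*Proof of Theorem 1.4.* It suffices to identify every subsequential limit $u_*$. Here $E=\pi$, there is one singularity $a$, and $Q=H=0$ by (1.2). Comparing (1.1) with Proposition 4.1 for $v=x/|x|$ gives $\mathrm E_{\rm ren}(u_*)\le0$.

Extend $u_*$ to the plane by $x/|x|$, and form $\phi$ as in (3.2) around $a$. The Dirichlet energy of $x/|x|$ on $B(a,T)\setminus B(0,1)$ is $\pi\log T+o(1)$ as $T\to\infty$. Hence

$$\int_0^\infty\phi(r)\,dr=\mathrm E_{\rm ren}(u_*)\le0 .$$

The tangential derivative alone contributes at least $\pi/r$ to the energy on each circle. So $u_*$ is constant along rays from $a$. As it equals $x/|x|$ outside the unit disc, $a=0$ and $u_*=x/|x|$. ∎

### 7.2. A vortex that gains by splitting

Theorem 1.3 will follow from the next construction.

**Proposition 7.1.** *Let $\Omega$ be the unit disc. There are a closed surface $\mathcal N$ of genus two, a minimising geodesic $g$ whose vortex $u_g(x)=g(x/|x|)$ belongs to $\mathcal R_g$, and a map $v\in\mathcal R_g$ such that*

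$$\mathrm E_{\rm ren}(v)+H(v)<\mathrm E_{\rm ren}(u_g)+H(u_g).$$

*Proof.* **Step 1: A flat surface.** Let $\Theta$ be the graph with two vertices joined by three edges, of lengths $(2-\sqrt2)\pi$, $\sqrt2\pi$ and $\sqrt2\pi$. Its three simple cycles have lengths $2\pi$, $2\pi$ and $2\sqrt2\pi$.

Along each cycle attach a flat half-cylinder with coordinates $(t,\sigma)$, where $t\ge0$ is the distance to $\Theta$ and $\sigma$ is arclength. The result is a thrice-punctured sphere, flat except for two cone points of angle $3\pi$. Identify it conformally with $\mathbb C\setminus\{\pm1\}$, placing the widest cylinder at infinity.

With compatible orientations, the forms $d(t+i\sigma)^2$ agree across the edges and extend by zero at the vertices. They define a holomorphic quadratic differential $\Phi(z)\,dz^2$. A cylinder of circumference $2\pi\ell$ produces a double pole with leading coefficient $\ell^2$. Thus $\Phi\sim(z\mp1)^{-2}$ at $\pm1$ and $\Phi\sim2z^{-2}$ at infinity. These conditions force

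$$\Phi(z)=\frac{2(z^2+1)}{(z^2-1)^2}.$$

The flat metric is $|\Phi|\,|dz|^2$.

**Step 2: The target.** Let $P=\{t\le\delta\}$. Give $P$ a smooth metric $\psi\,|dz|^2$, where $\psi>0$, $\psi\ge|\Phi|$, and $\psi=|\Phi|$ outside small interior neighbourhoods of the two cone points. Its area $\int_P\psi$ can be made arbitrarily small by the choice of $\delta$ and $\psi$.

Let $\mathcal N$ be the double of $P$, isometrically embedded by Nash's theorem. It is smooth, since $P$ is a flat cylinder near each boundary curve, and it has genus two. Let $g$ be the longest boundary curve of $P$, parametrised at constant speed.

Folding $\mathcal N$ onto $P$ and collapsing the cylinders gives a length non-increasing map $\mathcal N\to\Theta$. It sends the three boundary curves isometrically onto the three simple cycles, which are the shortest loops in their classes. So the boundary curves are minimising geodesics.

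Project any resolution of $g$ to $\Theta$. If at least two projected loops are non-contractible, each has length at least $2\pi$. Otherwise exactly one is non-contractible, and it is homotopic to the cycle of length $2\sqrt2\pi$. In both cases the squared lengths sum to at least $8\pi^2$.

Hence $E=2\pi$. Both $g$ alone and the pair of short boundary curves are minimal resolutions. In particular $u_g\in\mathcal R_g$, and

$$\mathrm E_{\rm ren}(u_g)+H(u_g)=-\pi\log2 .$$

**Step 3: The competitor.** Define $v_0:\mathbb C\setminus\{\pm1\}\to P\subset\mathcal N$ by $(t,\sigma)\mapsto(\min\{t,\delta\},\sigma)$. Its Dirichlet energy density is $\psi$ on $P$ and $|\Phi|/2$ elsewhere.

Near infinity, $\sigma/\sqrt2$ is the argument of a holomorphic coordinate. With a suitable parametrisation of $g$, we therefore have

$$v_0(z)=g\big(e^{i(\arg z+\chi(z))}\big),\qquad|\chi|+|z|\,|D\chi|\le C/|z| .$$

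Cut off $\chi$ between $|z|=T/2$ and $|z|=T$. This changes the energy by $O(1/T)$. Rescaling $B(0,T)$ to the unit disc gives a map $v\in\mathcal R_g$ with two singularities of length $2\pi$, so $H(v)=0$.

We compare $|\Phi|/2$ with

$$\frac1{2|z-1|^2}+\frac1{2|z+1|^2}=\frac{|z|^2+1}{|z^2-1|^2}.$$

The integral of this function over $B(0,T)\setminus\bigcup_\pm B(\pm1,\rho)$ is $2\pi\log(T/\rho)+o(1)$ as $\rho\to0$ and $T\to\infty$. Consequently, as $T\to\infty$,

$$\mathrm E_{\rm ren}(v)\le-W+\int_P\psi+o(1),\qquad W=\int_{\mathbb C}\frac{|z|^2+1-|z^2+1|}{|z^2-1|^2}\,dx\,dy .$$

For $z=x+iy$ we have $(|z|^2+1)^2-|z^2+1|^2=4y^2$, and $|z^2+1|<|z|^2+1$ when $y\ne0$. Therefore

$$W>\int_{\mathbb C}\frac{2y^2}{(|z|^2+1)\,|z^2-1|^2}\,dx\,dy .$$

The Poisson kernel formula gives

$$\int_0^{2\pi}\frac{1-\cos2\vartheta}{|r^2e^{2i\vartheta}-1|^2}\,d\vartheta=\frac{2\pi}{(1+r^2)\max\{1,r^2\}} .$$

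With $\tau=r^2$, we obtain

$$W>\pi\int_0^\infty\frac{\min\{\tau,1\}}{(1+\tau)^2}\,d\tau=\pi\log2 .$$

Choose $\delta$ and $\psi$ with $\int_P\psi<W-\pi\log2$, and then take $T$ large. This gives $\mathrm E_{\rm ren}(v)+H(v)<-\pi\log2$. ∎

*Proof of Theorem 1.3.* Take $\mathcal N$ and $g$ from Proposition 7.1, and suppose that (1.3) holds along some subsequence. By Theorem 1.2 and Proposition 4.1, the limit $u_*$ minimises $\mathrm E_{\rm ren}+H$ on $\mathcal R_g$. Define

$$\hat u(x)=\begin{cases}u_*(2x)&\text{if }|x|<1/2,\\ u_g(x)&\text{if }1/2\le|x|<1.\end{cases}$$

The rescaling lowers $\mathrm E_{\rm ren}$ by $E\log2$, and the added annulus contributes $E\log2$. So $\hat u$ is also a minimiser.

Away from its singularities, $\hat u$ then locally minimises the Dirichlet energy. By Morrey's theorem [Mo], it is a smooth harmonic map there. Two smooth harmonic maps on a connected manifold that agree on an open set are equal [Sam, Theorem 1]. We apply this on the disc with the origin and the singularities of $\hat u$ removed, and obtain $\hat u=u_g$.

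But $u_g$ is not a minimiser, by Proposition 7.1. This contradiction proves the theorem. ∎
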